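# Parameterized Approximation Schemes for Pathwidth and Treedepth in Bounded Treewidth Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well pathwidth and treedepth can be approximated when the parameter is the treewidth $k$ of the input graph. Both can be computed exactly in polynomial time for fixed $k$. However, computing the pathwidth is W[1]-hard for this parameter, and the ratios of the known FPT approximation algorithms grow with $k$ or with $n$. We show that pathwidth has an *efficient parameterized approximation scheme (EPAS)*: a path decomposition of width within a factor $1+\varepsilon$ of the optimum can be found in $2^{O((k/\varepsilon)^2\log^2(k/\varepsilon))}n^{O(1)}$ time. For treedepth we give a scheme whose runtime, $2^{O((k/\varepsilon)\log^5(k/\varepsilon))}n^{O(1)}$, is almost single-exponential. This is new even when the parameter is the treedepth $d>k$ itself, for which the best exact algorithms take $2^{O(d^2)}n$ time. Both schemes build on the way Feldmann and Lampis exploit tree decompositions of logarithmic height for Steiner Forest.

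## 1 Introduction

Treewidth, pathwidth and treedepth are three of the basic width measures of graphs. The Pathwidth problem asks for a path decomposition of minimum width, and the Treedepth problem asks for an elimination forest of minimum height (see Section 2 for definitions). Both problems are NP-hard. On $n$-vertex graphs the three measures satisfy $\mathrm{tw}\le \mathrm{pw}<\mathrm{td}=O((\mathrm{tw}+1)\log n)$, and the logarithmic gap already occurs on trees.

Treewidth itself is well understood from the viewpoint of parameterized approximation. On graphs of treewidth $k$ it has a 2-approximation in $2^{O(k)}n$ time [19] and a $(1+\varepsilon)$-approximation in $k^{O(k/\varepsilon)}n^{O(1)}$ time [20]. It is then natural to ask whether a good tree decomposition can be turned into a good path decomposition or elimination forest in FPT time. The exact algorithms do not achieve this, since they are exponential in the *value* of the solution, which can be of order $k\log n$.

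For Pathwidth, Bodlaender and Kloks [7] gave a polynomial-time algorithm for every fixed $k$, with an exponent that depends on $k$. This dependence is most likely necessary, as the problem was recently shown to be W[1]-hard parameterized by treewidth [26, Theorem 22]. Groenland, Joret, Nadara and Walczak [17] obtained the first approximation ratio that depends only on $k$. It is $O(k\sqrt{\log k})$ in polynomial time, and $O(k)$ if a tree decomposition of width $O(k)$ is available. In terms of $n$, the best known ratio is $O(\log n)$, due to Anand [1]. These results leave open whether FPT time suffices for a ratio independent of $k$ and $n$. Our main result is that it suffices for every ratio above 1.

**Theorem 1.** *Given $\varepsilon\in(0,1/2]$ and an $n$-vertex graph $G$ of treewidth $k$, a path decomposition of width at most $(1+\varepsilon)\,\mathrm{pw}(G)$ can be computed deterministically in $2^{O((k/\varepsilon)^2\log^2(k/\varepsilon))}\cdot n^{O(1)}$ time.*

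An EPAS is the strongest kind of scheme one can expect here. A runtime of $f(k)(n/\varepsilon)^{O(1)}$ would give an exact FPT algorithm by setting $\varepsilon=1/n$, which [26] rules out unless FPT = W[1].

For Treedepth, the fastest known exact algorithms take $2^{O(dk)}n$ time, where $d$ is the treedepth [24] (see also [8, 23]). This is $n^{O(k^2)}$ in terms of $k$, and $2^{O(d^2)}n$ in terms of $d$. The best polynomial-time ratios are $O(k\log^{3/2}k)$ [10] and $O(\log n)$ [1], and a ratio of $1.0003$ is NP-hard to achieve [8]. For this problem we obtain a scheme with a much better dependence on the parameter.

**Theorem 2.** *Given $\varepsilon\in(0,1/2]$ and an $n$-vertex graph $G$ of treewidth $k$, an elimination forest of height at most $(1+\varepsilon)\,\mathrm{td}(G)$ can be computed deterministically in $2^{O((k/\varepsilon)\log^5(k/\varepsilon))}\cdot n^{O(1)}$ time.*

Since $k<d$, an arbitrarily small error is enough to reduce the quadratic exponent of the exact algorithms to an almost linear one. A well-known question asks for a constant-factor approximation in $2^{O(d)}n^{O(1)}$ time [8, 23]. Theorem 2 misses that runtime by a polylogarithmic factor in the exponent, but it has ratio $1+\varepsilon$ and uses the smaller parameter $k$.

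### 1.1 Overview of Techniques

Our starting point is the EPAS of Feldmann and Lampis [15] for Steiner Forest. They treat the height $h$ of the tree decomposition as a second parameter. Because every part of a solution lies below at most $h$ bags, they can modify the optimum so that, at each bag, only polynomially many objects in $k+h+1/\varepsilon+\log n$ need to be distinguished. They then rebalance the decomposition to height $O(\log n)$ [6], and observe that a runtime of $(\log n)^{f(k,\varepsilon)}$ is FPT.

We follow this plan, but it meets an obstacle. Our exact algorithms are already exponential in $kh$, so a polynomial dependence on $h$ in the exponent gains nothing. What makes the plan work is that, in a graph of treewidth $k$, a set of $(kh)^{O(1)}$ objects can be disposed of by binary search, at a cost of only $O(k\log(kh))$ in width or depth. We pay this cost once for every $\Theta(\frac{k}{\varepsilon}\log(kh))$ units of the optimum.

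**EPAS for pathwidth.** We call a connected component of the graph strictly below a separator of the decomposition a *piece*. Let $p$ be the pathwidth. Suppose that every piece of pathwidth at most $p-\Delta$ is replaced by a small gadget that preserves the minimum cuts between its neighbors. We prove that the remaining graph has pathwidth at most $\Delta+O(k\log(kh))$.

The reason is that any stretch of an optimal vertex ordering with more than $O(pkh)$ unpruned vertices contains an entire unpruned piece. This is where the height is used. When the ordering is at its widest inside that piece, it has fewer than $\Delta$ units of width left for the rest of the graph. We thus obtain a dense sequence of small separators, which we connect by binary search. The pruned graph can be solved by an exact algorithm, and the pruned pieces have been solved earlier.

**Treedepth.** Here we use a dynamic program whose table size at a bag is governed by the number of *active* vertices. These are the vertices below the bag that are ancestors, in the elimination forest, of the separator at that bag. We show that some near-optimal forest has only $\frac{k}{\varepsilon}\log^{O(1)}(kh)$ active vertices at every bag.

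To build this forest we simulate an optimal one, and reserve an $\varepsilon$ fraction of the steps for deleting separators that are accumulating active vertices. All separators above a given vertex lie on one path of length at most $h$, so one binary search removes them all. Running this process separately for each separator size makes the bound almost linear in $k$.

### 1.2 Related work

Both problems are polynomial-time solvable on trees [13, 25]. For general graphs, recursive balanced separators give polylogarithmic ratios [5, 14]. These were improved to $\log^{1+o(1)}n$ for pathwidth by Bansal, Katzelnick and Schwartz [2], and then to $O(\log n)$ for both problems [1]. For the vertex-weighted version of treedepth on trees, Dereniowski, Kosowski, Uznański and Zou [11] gave a quasi-polynomial time approximation scheme.

Balanced decompositions and runtimes of the form $(\log n)^{f(k,\varepsilon)}$ were used for parameterized approximation schemes by Lampis [22], before [15]. We also borrow the following tools:

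- Our gadgets come from the cut-covering lemma of Kratsch and Wahlström [21].
- The uncrossing in Claim 14 is the monotonicity argument of Bienstock and Seymour [3].
- The rule that selects separators in Section 4 adapts the greedy strategy for the cup game [12].
- The dynamic program in Section 4 is a variant of the known ones for vertex rankings [4, 24].

## 2 Preliminaries

We refer to [9] for background on parameterized complexity. We assume $k\ge1$ and $n\ge 2$, and logarithms are binary. Let $\lambda(s)=\lceil\log(s+1)\rceil$, so that $\lambda(\lfloor s/2\rfloor)=\lambda(s)-1$ for integers $s\ge1$. For a vertex set $P$, let $N(P)$ be the set of vertices outside $P$ with a neighbor in $P$, and let $N[P]=P\cup N(P)$. The function $|N(P)|=|N[P]|-|P|$ is submodular. We identify components with their vertex sets.

**Definition 3.** A *tree decomposition* of $G=(V,E)$ is a tree with a *bag* $B_x\subseteq V$ at every node $x$, such that every edge lies in some bag and the nodes whose bags contain any given vertex form a non-empty subtree. Its *width* is the largest bag size minus one. It is a *path decomposition* if the tree is a path. An *elimination forest* of $G$ is a rooted forest on $V$ in which the endpoints of every edge of $G$ are in ancestor-descendant relation. Its *height* is the largest number of vertices on a root-leaf path. The minimum widths and the minimum height are denoted by $\mathrm{tw}(G)$, $\mathrm{pw}(G)$ and $\mathrm{td}(G)$, respectively.

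We write $\mathrm{pw}(U)$ for $\mathrm{pw}(G[U])$, with $\mathrm{pw}(\emptyset)=0$. Every node of a rooted forest counts as its own ancestor and descendant. We use the following standard facts.

- The pathwidth is the minimum, over all orderings of $V$, of the maximum of $|N(P)|$ over all prefixes $P$ [18].
- In a tree decomposition every clique lies in a bag. Moreover, for every vertex set $U$ there is a bag whose removal leaves at most $|U|/2$ vertices of $U$ in each component.
- In an elimination forest, every connected vertex set contains a vertex that is an ancestor of all the others.

**Theorem 4** (Fürer [16])**.** *Given $G$ and $w$, one can find a path decomposition of width at most $w$, or decide that none exists, in $2^{O(w^2)}n$ time.*

A *$(K,h)$-decomposition* is a rooted tree decomposition in which all bags have size at most $K$, every node has at most two children, and every root-leaf path has at most $h$ nodes. For a node $x$, let $V_x$ be the union of the bags in its subtree. The *interior* $I_x$ consists of the vertices that appear only in these bags, and the *boundary* is $\partial_x=V_x\setminus I_x$. Let $\mathrm{top}(v)$ be the highest node whose bag contains $v$. The following properties are immediate.

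- **(P1)** $N(I_x)\subseteq\partial_x\subseteq B_x$. Also $\partial_x$ is contained in the bag of the parent of $x$, and the root has empty boundary.
- **(P2)** If $x$ is a descendant of $y$, then $I_x\subseteq I_y$ and $V_x\subseteq V_y$. The interiors of incomparable nodes are disjoint and non-adjacent.
- **(P3)** The nodes $x$ with $v\in I_x$ are the ancestors of $\mathrm{top}(v)$, so there are at most $h$ of them.

Eliminating the bags from the root downwards also shows that $\mathrm{pw}(G)<\mathrm{td}(G)\le Kh$. Throughout, we let $\gamma=\log(2Kh)$.

**Lemma 5** ([19, 6])**.** *For a graph of treewidth $k$, a $(K,h)$-decomposition with $K=O(k)$ and $h=O(\log n)$ can be computed in $2^{O(k)}n^{O(1)}$ time.*

The next lemma is the Win/Win argument used in [15, 22].

**Lemma 6.** *If $K=O(k)$ and $h=O(\log n)$, then for all constants $a,b\geq 1$ we have $2^{O((K/\varepsilon)^a\gamma^b)}\le 2^{O((k/\varepsilon)^a\log^b(k/\varepsilon))}\cdot n^{O(1)}$.*

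*Proof.* If $\log n\le(k/\varepsilon)^{2a}$, then $\gamma=O(\log(k/\varepsilon))$. Otherwise $(k/\varepsilon)^a<\sqrt{\log n}$ and $\gamma=O(\log\log n)$, so the exponent on the left is $O(\log n)$. ∎

## 3 An efficient parameterized approximation scheme for pathwidth

In this section we prove Theorem 1. We begin with two tools. Section 3.1 then shows that pruning the pieces of small pathwidth leaves a graph of small pathwidth, with an error logarithmic in $h$. Section 3.2 turns this into an algorithm.

The first tool moves from one separator to another while paying essentially only for the larger one, instead of their union.

**Lemma 7.** *Let $H$ have a tree decomposition with bags of size at most $K$, and let $L,R\subseteq U\subseteq V(H)$. Then $H$ has a path decomposition with $L$ in the first bag and $R$ in the last bag, of width at most*
$$\max\{|L|,|R|\}+K\lambda(|U|)+\mathrm{pw}(H-U).$$
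*In particular, $\mathrm{pw}(H)\le K\lambda(|V(H)|)$.*

*Proof.* We use induction on $|U|$. The case $U=\emptyset$ is trivial. Otherwise, let $X$ be a bag such that each of the components $D_1,\dots,D_r$ of $H-X$ contains at most $|U|/2$ vertices of $U$. If $r=0$, the single bag $X$ suffices.

Let $L_i=L\cap D_i$ and $R_i=R\cap D_i$, and number the components so that $|R_i|-|L_i|$ is non-decreasing. Define
$$a_i=\sum_{j\le i}|R_j|+\sum_{j>i}|L_j|.$$
The differences $a_i-a_{i-1}$ are non-decreasing, and hence $a_i\le\max\{a_0,a_r\}\le\max\{|L|,|R|\}$ for all $i$.

Apply the induction hypothesis to $H[D_i]$ with the sets $L_i$, $R_i$ and $U\cap D_i$. Add $X\cup\bigcup_{j<i}R_j\cup\bigcup_{j>i}L_j$ to each of the resulting bags, and concatenate these sequences for $i=1,\dots,r$. This is a path decomposition of $H$ with the required first and last bags. Its $i$-th part has width at most
$$K+\max\{a_{i-1},a_i\}+K(\lambda(|U|)-1)+\mathrm{pw}(H-U),$$
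which proves the bound. The last statement is the case $L=R=\emptyset$ and $U=V(H)$. ∎

For the second tool, an *$(A,A')$-cut* is a vertex set that meets every path from $A$ to $A'$. It may contain vertices of $A\cup A'$.

**Lemma 8** (Kratsch and Wahlström [21])**.** *For every graph $H$ and every $X\subseteq V(H)$ there is a set $Z\subseteq V(H)\setminus X$ of size $O(|X|^3)$ with the following property. For every partition $(X^-,X^0,X^+)$ of $X$, the set $Z\cup X$ contains a minimum $(X^-,X^+)$-cut of $H-X^0$. Such a set can be computed deterministically in $2^{O(|X|)}|V(H)|^{O(1)}$ time.*

*Proof.* The existence of $Z$ is the cut-covering lemma of [21], where $Z$ is found by a randomized algorithm. We explain how to find it deterministically.

To *eliminate* a vertex $v\notin X$, turn its neighborhood into a clique and delete $v$. The cuts of the new graph are exactly the cuts of the old graph that avoid $v$. As long as some elimination preserves all $3^{|X|}$ minimum cut sizes, perform it. Let $Z$ be the set of vertices outside $X$ that remain. Minimum cuts of the final graph are minimum cuts of $H$, so $Z$ has the required property.

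In the final graph, each vertex of $Z$ belongs to every minimum cut for some partition. The existence statement, applied to that graph, therefore gives $|Z|=O(|X|^3)$. ∎

### 3.1 Tree decompositions with bounded height

Fix a graph $G=(V,E)$ with a $(K,h)$-decomposition. A *piece* is a component of $G[I_x]$ for some node $x$. By (P1), every piece has at most $K$ neighbors. By (P2), two pieces are either nested, or disjoint and non-adjacent. The components of $G$ are pieces, and there are at most $nh$ pieces in total.

#### 3.1.1 The pruned graph

Let $\mathcal F$ be a family of pairwise disjoint pieces. The vertices of $V_0=V\setminus\bigcup_{F\in\mathcal F}F$ are called *core* vertices. For each $F\in\mathcal F$, apply Lemma 8 to $G[N[F]]$ with $X=N(F)$, and let $Z_F\subseteq F$ be the resulting set. We enlarge $Z_F$ to make it compatible with the decomposition:
$$M_F=\{x: I_x\cap Z_F\ne\emptyset\},\qquad \bar Z_F=F\cap\bigcup_{x\in M_F}B_x .$$
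By (P3), the set $M_F$ is closed under taking ancestors, $Z_F\subseteq\bar Z_F$, and $|\bar Z_F|\le Kh|Z_F|=O(K^4h)$.

**Definition 9.** Let $V_1=V_0\cup\bigcup_{F\in\mathcal F}\bar Z_F$. The *pruned graph* $G_{\mathcal F}$ is obtained from $G[V_1]$ by turning $N(D)$ into a clique for every component $D$ of $G-V_1$.

Each such component $D$ lies inside one member of $\mathcal F$. The pruned graph can be computed in $2^{O(K)}n^{O(1)}$ time.

**Lemma 10.** *The pruned graph has the following properties.*

1. *It has a tree decomposition with bags of size at most $K$.*
2. *$\mathrm{pw}(G_{\mathcal F}-V_0)=O(K\gamma)$.*
3. *Given a path decomposition of $G_{\mathcal F}$ of width $w$, and one of width at most $q$ for each $G[F]$ with $F\in\mathcal F$, we can compute a path decomposition of $G$ of width at most $w+q+1$ in polynomial time.*

*Proof.* For (1), it suffices to show that $N(D)$ lies in a bag for every component $D$ of $G-V_1$. The bags restricted to $V_1$ then form the required decomposition.

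Let $D\subseteq F$, where $F\in\mathcal F$ is a component of $G[I_z]$. Let $y$ be the highest node whose bag meets $D$. Then $D\subseteq I_y\subseteq I_z$. Also $y\notin M_F$, because $B_y$ contains a vertex of $F\setminus\bar Z_F$. Suppose that some $u\in N(D)$ lies in $I_y$. Then $u\in F\cap V_1=\bar Z_F$, so $u\in B_x$ for some $x\in M_F$. Since $u\in I_y$, the node $x$ is a descendant of $y$. This implies $y\in M_F$, a contradiction. Hence $N(D)\subseteq\partial_y\subseteq B_y$.

For (2), note that $G_{\mathcal F}$ has no edges between different sets $\bar Z_F$. So every component of $G_{\mathcal F}-V_0$ has $O(K^4h)$ vertices, and the bound follows from (1) and Lemma 7.

For (3), consider a component $D\subseteq F$ of $G-V_1$. Some bag $Y$ of the given decomposition of $G_{\mathcal F}$ contains the clique $N(D)$. Restrict the decomposition of $G[F]$ to $D$, add $Y$ to each of its bags, and insert the resulting sequence directly after $Y$. Doing this for every $D$ gives the claimed decomposition. ∎

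#### 3.1.2 The pathwidth of the pruned graph

The following is the main lemma of this section. It says that Lemma 10(3) loses only an additive term $O(K\gamma)$.

**Lemma 11.** *There is an absolute constant $c$ such that the following holds. Let $p=\mathrm{pw}(G)$ and let $\Delta$ be an integer with $1\le\Delta\le p$. If every piece of pathwidth at most $p-\Delta$ is contained in a member of $\mathcal F$, then $\mathrm{pw}(G_{\mathcal F})\le\Delta+cK\gamma$.*

We prove the lemma through three claims, all under its assumptions. Let $m=2pKh+1$. The first claim extracts a dense sequence of small separators from an optimal ordering.

**Claim 12.** *There are sets $\emptyset=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_r=V$ such that, for every $i\geq 1$, we have $|N(Q_i)|\le\Delta+K$ and $Q_i\setminus Q_{i-1}$ contains at most $2m$ core vertices.*

*Proof.* Fix an ordering of $V$ whose prefixes $P_0,\dots,P_n$ satisfy $|N(P_t)|\le p$. Cut it into consecutive intervals with exactly $m$ core vertices each, followed by one last, possibly empty, interval with fewer. For each interval $P_b\setminus P_a$ other than the last, we will find a set $Q$ with $P_a\subseteq Q\subseteq P_b$ and $|N(Q)|\le\Delta+K$. Together with $\emptyset$ and $V$, these sets prove the claim, since each difference lies within two consecutive intervals.

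Let $S=N(P_a)\cup N(P_b)$. By (P3), at most $2ph$ nodes have an interior that meets $S$. Each node equals $\mathrm{top}(v)$ for at most $K$ vertices $v$. By the choice of $m$, the interval therefore contains a core vertex $v$ with $I_{\mathrm{top}(v)}\cap S=\emptyset$.

Let $H$ be the component of $G[I_{\mathrm{top}(v)}]$ containing $v$. It is connected, avoids $N(P_a)$ and $N(P_b)$, and contains $v\in P_b\setminus P_a$. Hence $H\subseteq P_b\setminus P_a$. Since the piece $H$ contains a core vertex, it lies in no member of $\mathcal F$, and so $\mathrm{pw}(H)>p-\Delta$.

Considering the ordering restricted to $H$, we find $t$ with $a\le t\le b$ and $|N(P_t)\cap H|\ge\mathrm{pw}(H)$. Thus $|N(P_t)\setminus H|<\Delta$. Set $Q=P_t\cup H$. Then $N(Q)\subseteq(N(P_t)\setminus H)\cup N(H)$, which has size at most $\Delta+K$. ∎

Next we move these separators into the pruned graph. We write $N'$ for neighborhoods in $G_{\mathcal F}$.

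**Claim 13.** *For every $Q\subseteq V$ there are sets $Q',S\subseteq V_1$ with $N'(Q')\subseteq S$, $|S|\le|N(Q)|$, and $Q'\cap V_0=(Q\cap V_0)\setminus S$.*

*Proof.* For $F\in\mathcal F$, partition $N(F)$ into
$$X^-=N(F)\cap Q,\qquad X^0=N(F)\cap N(Q),\qquad X^+=N(F)\setminus N[Q].$$
Every path from $X^-$ to $X^+$ meets $N(Q)$, so $N(Q)\cap F$ is an $(X^-,X^+)$-cut of $G[N[F]]-X^0$. By Lemma 8 there is such a cut $S_F\subseteq Z_F\cup N(F)\subseteq V_1$ with $|S_F|\le|N(Q)\cap F|$. Let
$$S=(N(Q)\cap V_0)\cup\bigcup_{F\in\mathcal F}S_F,$$
so that $|S|\le|N(Q)|$. Let $Q'$ consist of the vertices of $V_1$ that are reachable from $(Q\cap V_0)\setminus S$ in $G-S$. Every edge of $G_{\mathcal F}$ corresponds to a path of $G$ with no internal vertex in $V_1$, and hence $N'(Q')\subseteq S$.

It remains to show that no core vertex outside $Q$ is reachable. Suppose that a path in $G-S$ leads from $Q\cap V_0$ to such a vertex. No core vertex of this path lies in $N(Q)$. So, among its core vertices, there are two consecutive ones $u\in Q$ and $u'\notin N[Q]$. They are not adjacent, and the members of $\mathcal F$ are pairwise non-adjacent. Thus the internal vertices of the subpath from $u$ to $u'$ lie in a single $F\in\mathcal F$. This subpath joins $X^-$ to $X^+$ in $G[N[F]]-X^0$ and avoids $S_F$, a contradiction. ∎

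The new sets need not be nested, which we repair by uncrossing. Let $m'=2m+\Delta+K$.

**Claim 14.** *There are sets $\emptyset=W_0\subseteq W_1\subseteq\dots\subseteq W_r=V_1$ such that, for every $i\geq 1$, we have $|N'(W_i)|\le\Delta+K$ and $W_i\setminus W_{i-1}$ contains at most $m'$ core vertices.*

*Proof.* Apply Claim 13 to the sets $Q_1,\dots,Q_{r-1}$ of Claim 12, and add $\emptyset$ and $V_1$ at the two ends. A core vertex in the $i$-th difference lies either in $Q_i\setminus Q_{i-1}$ or in the set $S$ obtained for $Q_{i-1}$. So this sequence has all the stated properties except possibly the inclusions.

Among all such sequences of this length, choose one that minimizes $\sum_i|N'(W_i)|$ and, subject to this, $\sum_i|W_i|$. Suppose that $W_{i-1}\not\subseteq W_i$, which implies $1<i<r$. If $|N'(W_{i-1}\cap W_i)|\le|N'(W_{i-1})|$, replace $W_{i-1}$ by $W_{i-1}\cap W_i$. Otherwise submodularity gives $|N'(W_{i-1}\cup W_i)|<|N'(W_i)|$, and we replace $W_i$ by $W_{i-1}\cup W_i$. In both cases no difference $W_j\setminus W_{j-1}$ gains a vertex, and we contradict the choice of the sequence. ∎

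*Proof of Lemma 11.* Take the sets of Claim 14. Let $H_i$ be the subgraph of $G_{\mathcal F}$ induced by $(W_i\setminus W_{i-1})\cup N'(W_i)$, and note that it contains $N'(W_{i-1})$. By Lemma 10(1), we may apply Lemma 7 to $H_i$ with
$$L=N'(W_{i-1}),\qquad R=N'(W_i),\qquad U=L\cup R\cup\big((W_i\setminus W_{i-1})\cap V_0\big).$$
Since $\Delta\le p\le Kh$, we have $|U|\le2(\Delta+K)+m'=O(K^2h^2)$, and so $\lambda(|U|)=O(\gamma)$. The graph $H_i-U$ is a subgraph of $G_{\mathcal F}-V_0$, and has pathwidth $O(K\gamma)$ by Lemma 10(2). We obtain a path decomposition of $H_i$ of width $\Delta+O(K\gamma)$.

Concatenate these decompositions for $i=1,\dots,r$. Every edge of $G_{\mathcal F}$ lies in $H_i$ for the first $i$ such that $W_i$ contains one of its endpoints. A vertex $v\in W_j\setminus W_{j-1}$ belongs to $H_j$, and to those $H_i$ with $i<j$ for which $v\in N'(W_i)$. These indices are consecutive and end at $j$. For each such $i<j$, the vertex lies in the last bag for $H_i$ and in the first bag for $H_{i+1}$. Hence the result is a path decomposition of $G_{\mathcal F}$. ∎

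### 3.2 Tree decompositions with logarithmic height

We cannot identify the pieces of pathwidth at most $p-\Delta$ exactly. However, Lemma 11 allows us to prune more than these, so approximate values suffice.

*Proof of Theorem 1.* Compute a $(K,h)$-decomposition using Lemma 5. With $c$ as in Lemma 11, let
$$\Gamma=\lceil cK\gamma\rceil+1,\qquad \Delta=\lceil\Gamma/\varepsilon\rceil .$$
If $C$ is a piece, restricting the bags to $C$ gives a $(K,h)$-decomposition of $G[C]$ with interiors $I_x\cap C$. Every piece that meets $C$ either contains $C$ or is contained in it. Hence the pieces of $G[C]$ are exactly the pieces of $G$ contained in $C$.

We process the pieces in order of increasing size, and store a path decomposition for each. For a piece $C$, we first use Theorem 4 to test whether $\mathrm{pw}(C)\le\Delta$. If so, we store an optimal decomposition. Otherwise we do the following for each $q\in\{0,\dots,2n\}$.

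1. Among the pieces properly contained in $C$ whose stored decomposition has width at most $q$, let $\mathcal F_q$ consist of the inclusion-maximal ones. These are pairwise disjoint.
2. Construct the pruned graph $G[C]_{\mathcal F_q}$, and use Theorem 4 to search for a path decomposition of it of width at most $\Delta+\Gamma-1$.
3. If one is found, use Lemma 10(3) to obtain a decomposition of $G[C]$ of width at most $\Delta+\Gamma+q$.

We store the best decomposition obtained.

We show by induction that the stored width is at most $(1+\varepsilon)p$, where $p=\mathrm{pw}(C)$. This is clear if $p\le\Delta$. Otherwise consider $q=\lfloor(1+\varepsilon)(p-\Delta)\rfloor$. Every piece $H\subseteq C$ with $\mathrm{pw}(H)\le p-\Delta$ is properly contained in $C$, and by induction its stored width is at most $q$. It therefore lies in a member of $\mathcal F_q$. By Lemma 11, step 2 succeeds for this $q$, and the resulting width is at most
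$$\Delta+\Gamma+q\le(1+\varepsilon)\Delta+(1+\varepsilon)(p-\Delta)=(1+\varepsilon)p .$$

The components of $G$ are pieces, so concatenating their decompositions gives the output. The algorithm makes polynomially many calls to Lemma 8 with $|X|\le K$, and to Theorem 4 with $w=O(K\gamma/\varepsilon)$. Its runtime is thus $2^{O((K/\varepsilon)^2\gamma^2)}n^{O(1)}$, and Lemma 6 gives the claimed bound. ∎

## 4 Treedepth

In this section we prove Theorem 2. Again we fix a $(K,h)$-decomposition of $G$. Given an elimination forest, we call a vertex *active* for a node $x$ if it lies in $I_x$ and is an ancestor, in the forest, of some vertex of $\partial_x$. We first show that a near-optimal forest with few active vertices exists, and then how to compute a forest that is at least as good.

**Lemma 15.** *There is an elimination forest $F_\varepsilon$ of height at most $(1+\varepsilon)\,\mathrm{td}(G)$ in which every node has at most $\Lambda=O(K\gamma^4/\varepsilon)$ active vertices.*

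### 4.1 A near-optimal solution

Let $F^\star$ be an optimal elimination forest, of height $d$. We build $F_\varepsilon$ from the top down, starting at time $1$ on each component of $G$. At time $t$ we have a connected *current set* $C_t$, and we choose a vertex $v_t\in C_t$ as the root of the subtree on $C_t$. The process then continues separately, at time $t+1$, on each component of $G[C_t\setminus\{v_t\}]$. Thus $v_t$ has depth $t$, and $C_t$ is the set of its descendants. All quantities below refer to the history of one branch of this process.

Let $J=\lceil\log K\rceil+1$, and call $j\in\{0,\dots,J-1\}$ a *scale*. Divide time into blocks of length $\beta=\lceil J/\varepsilon\rceil+J$. The first $\lceil J/\varepsilon\rceil$ times of each block are *regular*, and the other $J$ times are *reserved*, one for each scale. At regular times we follow the optimum.

**Rule 1:** Choose the vertex of $C_t$ that is an ancestor of all of $C_t$ in $F^\star$.

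Now fix a scale $j$. Divide time into *periods* of length $\theta_j=\beta\lambda(h)2^j$. Each period contains $\lambda(h)2^j$ times reserved for $j$, which we group into $\lambda(h)$ consecutive *rounds* of $2^j$ times each. At time $t$, a node $x$ is *closed* if $\partial_x\cap C_t=\emptyset$, and *$j$-open* if $1\le|\partial_x\cap C_t|\le2^j$. Since current sets only shrink, a $j$-open node remains $j$-open until it is closed, and then remains closed.

At the first time of a period, let $\mathcal O$ be the set of $j$-open nodes. The *load* $\ell(x)$ of $x\in\mathcal O$ is the number of vertices of $I_x$ that were chosen, by any rule, during earlier periods at whose start $x$ was $j$-open. For $x\in\mathcal O$ and $u\in V$, define
$$\varphi(x)=2^{\ell(x)/\theta_j}-1,\qquad \omega(u)=\sum_{x\in\mathcal O:\ u\in I_x}\varphi(x).$$
Let $u^\star$ maximize $\omega$. The *targets* of the period are the nodes $x\in\mathcal O$ with $u^\star\in I_x$. By (P3), there are at most $h$ targets, and they lie on one path from the root.

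**Rule 2:** At the first time of each round, let $x$ be a median, along this path, of the targets that are not yet closed. At each time $t$ of the round, choose a vertex of $\partial_x\cap C_t$. If there is no such target or no such vertex, apply Rule 1 instead.

This completes the construction.

**Claim 16.** *The height of $F_\varepsilon$ is at most $(1+\varepsilon)d\le2Kh$.*

*Proof.* Follow the highest vertex of the current set in $F^\star$ along a branch. In each step it stays the same or moves to a descendant, and after a regular time it moves to a proper descendant. So the branch has at most $d$ regular times. Each reserved time is preceded by all $\lceil J/\varepsilon\rceil$ regular times of its block. Hence there are at most $Jd/\lceil J/\varepsilon\rceil\le\varepsilon d$ reserved times. ∎

**Claim 17.** *All targets of a period are closed at the start of the next period.*

*Proof.* Consider a round that starts with $s\ge1$ unclosed targets and selects $x$. Since $x$ is $j$-open, after the round the current set $C$ avoids $\partial_x$. As $C$ is connected, (P1) implies that $C\subseteq I_x$ or $C\cap V_x=\emptyset$. By (P2), all ancestors of $x$ are closed in the first case, and all descendants of $x$ are closed in the second. So at most $\lfloor s/2\rfloor$ unclosed targets remain, and $\lambda(h)$ rounds close all of them. ∎

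**Claim 18.** *At the start of every period of scale $j$, each $j$-open node has load at most $\theta_j\log(2Kh^2)$.*

*Proof.* Consider the potential $\Phi=\sum_{x\in\mathcal O}\varphi(x)$ at the start of a period. Initially it is $0$. We show that it grows by at most $h$ from one period to the next.

Let $Y$ be the set of the $\theta_j$ vertices chosen during the period, and let $a_x=|Y\cap I_x|/\theta_j\in[0,1]$. Since $2^a-1\le a$ for $a\in[0,1]$, the value $\varphi(x)$ of a node $x\in\mathcal O$ grows by at most $a_x(\varphi(x)+1)$. By (P3), the total growth is at most
$$\sum_{x\in\mathcal O}a_x(\varphi(x)+1)\le\frac1{\theta_j}\sum_{u\in Y}(\omega(u)+h)\le\omega(u^\star)+h .$$
By Claim 17, the targets leave $\mathcal O$, which removes at least $\omega(u^\star)$ from the potential. Nodes that enter $\mathcal O$ have load $0$ and add nothing. So $\Phi$ grows by at most $h$.

By Claim 16, a branch has at most $2Kh$ periods. Hence $2^{\ell(x)/\theta_j}\le\Phi+1\le2Kh^2$ for every $x\in\mathcal O$. ∎

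*Proof of Lemma 15.* The height is bounded in Claim 16. Let $\mu=\log(2Kh^2)+2$, and fix a node $x$. For an active vertex $u$, let $s(u)\in\{1,\dots,K\}$ be the number of its descendants in $\partial_x$.

Consider the branch that ends in a vertex $b\in\partial_x$, and fix a scale $j$. The times $t$ on this branch with $|\partial_x\cap C_t|\le2^j$ form a final segment of the branch, throughout which $x$ is $j$-open. Fewer than $\theta_j$ of these times precede the first period that starts in the segment, and at most $\theta_j$ belong to the last such period. The vertices of $I_x$ chosen in between are counted by the load of $x$ at the start of that last period. By Claim 18, at most $\theta_j\mu$ ancestors $u\in I_x$ of $b$ therefore satisfy $s(u)\le2^j$.

Grouping the ancestors of $b$ by the scale $j$ with $2^{j-1}<s(u)\le2^j$ gives
$$\sum_{u\in I_x\text{ ancestor of }b}\frac1{s(u)}\le\sum_{j=0}^{J-1}\frac{\theta_j\mu}{2^{j-1}}=2J\beta\lambda(h)\mu .$$
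Now sum over all $b\in\partial_x$. Each active vertex $u$ appears $s(u)$ times, and so contributes exactly $1$. The number of active vertices is thus at most
$$\Lambda:=\lceil 2KJ\beta\lambda(h)\mu\rceil .$$
Since $J$, $\lambda(h)$ and $\mu$ are $O(\gamma)$ and $\beta=O(\gamma/\varepsilon)$, we get $\Lambda=O(K\gamma^4/\varepsilon)$. ∎

### 4.2 The dynamic program

Fix an integer $D\le2Kh$. Given $U\subseteq V$ and a coloring $\chi:U\to\{1,\dots,D\}$, a *$t$-component* is a component of the graph induced by the vertices of $U$ of color at least $t$. We call $\chi$ a *ranking* if, for every $t$, each $t$-component contains at most one vertex of color $t$.

The depth function of an elimination forest of height at most $D$ is a ranking. Conversely, under a ranking of $V$ every connected set has a unique vertex of minimum color. Recursively choosing this vertex as the root gives an elimination forest of height at most $D$.

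Let $\chi$ be a ranking of $V_x$. A vertex $u\in I_x$ is *visible* if the $\chi(u)$-component containing it meets $\partial_x$. The *signature* of $\chi$ at $x$ consists of:

1. the colors of the vertices of $\partial_x$;
2. for every $t$, the partition of $\{b\in\partial_x:\chi(b)\ge t\}$ according to the $t$-components;
3. for every $t$ and every class of this partition, whether its $t$-component contains a vertex of $I_x$ of color $t$.

The number of positive answers in item 3 is the number of visible vertices. We call a signature *small* if this number is at most $\Lambda$.

**Lemma 19.** *Every node has at most $2^{O(\gamma(K+\Lambda))}$ small signatures.*

*Proof.* There are at most $D^K$ choices for item 1.

For item 2, let $g(b,b')$ be the largest $t$ such that $b$ and $b'$ share a $t$-component, or $0$ if there is none. Together with the colors, $g$ determines all the partitions. It satisfies $g(b,b'')\ge\min\{g(b,b'),g(b',b'')\}$. Hence, in a maximum spanning tree on $\partial_x$ with edge weights $g$, the value $g(b,b')$ is the minimum weight on the path from $b$ to $b'$. So $g$ is determined by this weighted tree, for which there are at most $(K^2(D+1))^K$ choices.

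Item 3 is specified by at most $\Lambda$ pairs consisting of a color and a boundary vertex, which gives at most $(KD+1)^\Lambda$ choices. The lemma follows from $D\le2Kh$. ∎

**Lemma 20.** *Let $x$ be a child of $y$, and let $\chi$ be a ranking of $V_y$. Let $\chi'$ be a ranking of $V_x$ with the same signature at $x$ as the restriction of $\chi$ to $V_x$. Replacing $\chi$ by $\chi'$ on $V_x$ gives a ranking of $V_y$ with the same signature at $y$ as $\chi$.*

*Proof.* By item 1, only colors in $I_x$ change. Fix $t$. A new $t$-component contained in $I_x$ is a $t$-component of $\chi'$, so it has at most one vertex of color $t$.

Every other $t$-component meets $V_y\setminus I_x$. Since $N(I_x)\subseteq\partial_x$, item 2 implies that two vertices of $V_y\setminus I_x$ share a $t$-component after the replacement if and only if they did before. By item 3, corresponding components also contain the same number of vertices of $I_x$ of color $t$. So the new coloring is a ranking. As $\partial_y\subseteq V_y\setminus I_x$ and $I_x\subseteq I_y$, its signature at $y$ is unchanged. ∎

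*Proof of Theorem 2.* Compute a $(K,h)$-decomposition using Lemma 5. For each $D=1,\dots,2Kh$, we compute from the bottom up a table $\mathcal R_y$ of rankings of $V_y$ for every node $y$.

The set $V_y$ is the disjoint union of $B_y$ and the interiors of the children of $y$. We enumerate every coloring of $B_y$, together with one member of $\mathcal R_x$ for each child $x$ that agrees with it on $\partial_x$. For each resulting coloring of $V_y$, we check directly whether it is a ranking and compute its signature. The table $\mathcal R_y$ keeps one ranking for each small signature encountered. For the smallest $D$ for which the table of the root is non-empty, we output the corresponding elimination forest. Its height is at most $D$.

It remains to show that this table is non-empty when $D$ is the height of $F_\varepsilon$. Let $\chi$ be the depth function of $F_\varepsilon$, and suppose that $u$ is visible in the restriction of $\chi$ to $V_x$. Then $u$ has minimum depth in a connected set that meets $\partial_x$. It is therefore an ancestor of this whole set, and so it is active for $x$. By Lemma 15, the restrictions of $\chi$ have small signatures at all nodes.

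We show by induction that $\mathcal R_y$ contains a ranking with the same signature as $\chi$ at $y$. Start with the restriction of $\chi$ to $V_y$. For each child $x$ in turn, replace its colors on $V_x$ by those of the member of $\mathcal R_x$ with the same signature. This does not affect the colors of $B_y$ or those below the other child. By Lemma 20 the result is a ranking with the same signature at $y$, and it is one of the enumerated colorings. This completes the induction, and the output has height at most $(1+\varepsilon)\,\mathrm{td}(G)$.

Every node has at most two children, so by Lemma 19 the runtime is
$$2^{O(\gamma(K+\Lambda))}n^{O(1)}=2^{O(K\gamma^5/\varepsilon)}n^{O(1)}.$$
Lemma 6 gives the claimed bound. ∎
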